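\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\LPo}{\mathrm{LP}^{\circ}}
\newcommand{\MST}{\mathrm{MST}}
\newcommand{\odd}{\operatorname{odd}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Pscr}{\mathcal{P}}
\newcommand{\Lscr}{\mathcal{L}}
\newcommand{\Zscr}{\mathcal{Z}}
\newcommand{\step}[1]{\par\medskip\noindent\emph{#1}\ }

\begin{document}

\title{\boldmath The integrality ratio of the $s$-$t$-path TSP is below $\frac32$\\ except at one distance between $s$ and $t$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Li recently proved that the standard LP relaxation of the $s$-$t$-path TSP has integrality ratio $\frac32$.
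We show that the ratio is bounded away from $\frac32$ whenever the distance between $s$ and $t$, divided by the LP value,
is bounded away from $\frac12$. The exception at $\frac12$ is necessary.
\end{abstract}

\section{Introduction}

The $s$-$t$-path TSP asks for a cheapest Hamiltonian path between two given points $s\neq t$ of a finite metric space $(V,c)$.
We write $\OPT$ for its cost and $\LP$ for the value of the standard relaxation \eqref{eq:lp} below.
After a series of improvements \cite{AKS,Seb,Vyg,GV,SvZ}, Traub and Vygen \cite{TV} proved $\OPT\le1.5284\,\LP$,
and Zhong \cite{Zho} lowered the constant to $1.5273$. Very recently, Li \cite{Li} reached $\frac32$.

This constant is attained asymptotically by a long circuit with unit lengths on which $s$ and $t$ are antipodal.
In this example, $c(s,t)/\LP$ tends to $\frac12$.
We prove that the constant $\frac32$ can be improved for every other value of this quotient.
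Let $\MST$ be the cost of a minimum spanning tree, and let $\LPo$ be the value of the subtour relaxation for closed tours on $(V,c)$.

\begin{theorem}\label{thm:main}
For every $\mu>0$ there is an $\epsilon>0$ such that $\OPT\le(\frac32-\epsilon)\,\LP$ holds for every instance that violates
at least one of the inequalities
\[
\bigl|c(s,t)-\tfrac12\LP\bigr|\le\mu\,\LP,\qquad \MST\ge(1-\mu)\,\LP,\qquad |\LPo-\LP|\le\mu\,\LP .
\]
\end{theorem}

The main content is the range $c(s,t)<\frac12\LP$; above it, doubling tree edges gives the well-known bound $\OPT\le2\,\LP-c(s,t)$.
Karlin, Klein, and Oveis Gharan \cite{KKO} showed that the integrality ratio for closed tours is at most $\frac32-10^{-36}$.
This carries over to paths when $c(s,t)/\LP$ is of a similarly tiny order.
For unweighted graphs, Traub and Vygen \cite{TVg} went below $\frac32$ when $s$ and $t$ are close to each other.
The approximation algorithms based on dynamic programming \cite{Zen,TVZ} are compared with $\OPT$ and give no bound in terms of $\LP$.

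Our proof uses Li's construction and his cut-crossing lemma. It does not use the theorem of \cite{KKO}.
In fact, it gives a new proof, without an explicit constant, that the integrality ratio for closed tours is less than $\frac32$.

\section{Parity correction after deleting edges}\label{sec:tools}

We assume $|V|\ge3$ and allow distance zero. Let $E=\binom V2$.
For $U\subseteq V$, the sets $E[U]$ and $\delta(U)$ contain the edges with two ends and with exactly one end in $U$, respectively.
For $y\in\mathbb R^E$ we write $y(F)=\sum_{e\in F}y_e$ and $c(y)=\sum_ec(e)y_e$. We call $y(F)$ the \emph{weight} of $F$,
and $y(U,U')$ is the weight of the edges between disjoint sets $U$ and $U'$. The value $\LP$ is the minimum of $c(x)$ subject to
\begin{equation}\label{eq:lp}
\begin{aligned}
x(\delta(U))&\ge2 &&(\emptyset\ne U\subseteq V\setminus\{s,t\}), &\quad x(\delta(v))&=2 &&(v\ne s,t),\\
x(\delta(U))&\ge1 &&(s\in U\subseteq V\setminus\{t\}), &\quad x(\delta(v))&=1 &&(v=s,t),\qquad x\ge0 .
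\end{aligned}
\end{equation}
Every feasible $x$ lies in the spanning tree polytope, so $\MST\le\LP$.
A cut $C$ with $x(C)<2$ is \emph{narrow}. The $s$-sides of the narrow cuts form a chain \cite{AKS}.

A vector $y\ge0$ is \emph{2-connected} if every cut has weight at least $2$.
Then $\LPo$ is the minimum cost of a 2-connected vector. It is attained by a vector with all degrees equal to $2$ \cite{GB}, and $\MST\le\LPo$.

Let $\odd(H)$ be the set of odd-degree vertices of an edge multiset $H$.
For $T\subseteq V$ of even size, $H$ is a \emph{$T$-join} if $\odd(H)=T$, and a \emph{$T$-tour} if in addition $(V,H)$ is connected.
We denote the minimum costs by $\tau(T)$ and $\OPT_T$. Thus $\tau(\{s,t\})=c(s,t)$ and $\OPT_{\{s,t\}}=\OPT$.
A \emph{$T$-cut} is a cut $\delta(U)$ with $|U\cap T|$ odd. We need two consequences of the theorem of Edmonds and Johnson \cite{EJ}.
First, $\tau(T)$ is the maximum of $\sum_Cz_C$ over all \emph{packings} of $T$-cuts, that is, over all $z\ge0$ with $\sum_{C\ni e}z_C\le c(e)$ for $e\in E$.
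Second, if $y$ is 2-connected, there is a random $T$-join that contains each edge $e$ with probability at most $y_e/2$.
This yields Wolsey's bounds \cite{Wol}
\begin{equation}\label{eq:wolsey}
\tau(T)\le\tfrac12\LPo\qquad\text{and}\qquad \OPT_T\le\MST+\tfrac12\LPo .
\end{equation}

The idea of deleting tree edges before correcting parities, and reconnecting with doubled edges where necessary, is due to
Seb\H{o} and van Zuylen \cite{SvZ}. We use it in the following form, which does not refer to narrow cuts.

\begin{lemma}\label{lem:delete}
Let $y$ be 2-connected and $F\subseteq E$. For $i\in I$, let $K_i\subset V$ be such that $|F\cap\delta(K_i)|+|T\cap K_i|$ is odd,
and let $f_i\in B_i\subseteq\delta(K_i)$. Suppose that $(V,F\cup\{g_i:i\in I\})$ is connected for every choice of edges $g_i\in B_i$. Then
\[
\OPT_T\ \le\ c(F)+\tfrac12c(y)+\sum_{i\in I}c(f_i)\,y(\delta(K_i)\setminus B_i).
\]
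\end{lemma}

\begin{proof}
Add to $F$ a random $(\odd(F)\triangle T)$-join $J$ with marginals at most $y/2$, and add two copies of $f_i$ whenever $J\cap B_i=\emptyset$.
This is a $T$-tour. By parity, $J$ meets $\delta(K_i)$. So $J\cap B_i=\emptyset$ has probability at most $\frac12y(\delta(K_i)\setminus B_i)$.
\end{proof}

The following result is used only in Section~\ref{sec:narrow}.

\begin{lemma}[Li {\cite[Lemma 5.1]{Li}}]\label{lem:li}
Let $(V',E')$ be a loopless multigraph, let $y\in[0,1]^{E'}$ be 2-connected, let $Q\subseteq V'$ have even size, and let $\emptyset\ne U\subsetneq V'$.
There is a random $Q$-join that contains each edge $e$ with probability at most $y_e/2$ and meets $\delta(U)$ with probability at least $\frac12$.
\end{lemma}

\section{Outline of the proof}

Theorem~\ref{thm:main} follows from two independent results. The first one improves on $\frac32$ whenever the narrow cuts make $\LP$ smaller than $\LPo$.

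\begin{theorem}\label{thm:narrow}
If $\LPo\ge(1+\mu)\,\LP$ with $\mu>0$, then $\OPT\le\bigl(\frac32-\frac14\mathrm e^{-4/\mu}\bigr)\LP$.
\end{theorem}

The second one says that a $T$-tour can cost almost $\frac32\LPo$ only if a $T$-join already costs almost $\frac12\LPo$.

\begin{theorem}\label{thm:join}
For every $\mu>0$ there is an $\epsilon>0$ such that, for all $(V,c)$ and all $T\subseteq V$ of even size,
$\tau(T)\le(\frac12-\mu)\,\LPo$ implies $\OPT_T\le(\frac32-\epsilon)\,\LPo$.
\end{theorem}

For Theorem~\ref{thm:narrow} we apply Li's construction to a subset of his cuts, selected by a threshold.
His accounting then leaves a surplus, and a weighted average over all thresholds shows that this surplus outweighs the loss on the omitted cuts.

For Theorem~\ref{thm:join}, suppose that $\OPT_T$ is close to $\frac32\LPo$. By \eqref{eq:wolsey}, $\MST$ is close to $\LPo$.
Hence most components arising in Kruskal's algorithm induce cuts of weight about $2$.
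In Section~\ref{sec:beads} we apply Lemma~\ref{lem:delete} at such cuts.
This saves a constant fraction of the cost, unless almost every component has two neighbors to each of which it sends weight about $1$.
For this remaining case, Section~\ref{sec:tree} constructs a cheap spanning tree $S$ for which the dual of parity correction is concentrated on cuts with exactly two edges of $S$.
These are $T$-cuts, so $\tau(T)$ is close to $\frac12\LPo$.

\section{Gaining from narrow cuts}\label{sec:narrow}

Let $x$ be an optimum solution to \eqref{eq:lp}. Fix a strict order of $E$ by nondecreasing cost; in this section, ``cheaper'' refers to this order.
Following \cite{Li}, process the edges from the most expensive to the cheapest, and choose $u_e\ge0$ minimal such that
$y:=x+u$ has weight at least $2$ on all narrow cuts whose cheapest edge is $e$.
Then $y$ is 2-connected. Every edge $e$ with $u_e>0$ is the cheapest edge of a narrow cut $C$ with $y(C)=2$; we fix one such cut and call it the \emph{witness} of $e$.
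Note that $u(C)\le1$, and that the support of $u$ lies in the minimum spanning tree.

\begin{lemma}\label{lem:threshold}
Let $0<\zeta\le1$. Let $u^+$ be the restriction of $u$ to the edges with $u_e\ge\zeta$, and let $u^-=u-u^+$. Then
$\OPT\le\frac32c(x)+\frac12c(u^-)-\frac\zeta4c(u^+)$.
\end{lemma}

\begin{proof}
If $u^+=0$, this follows from \eqref{eq:wolsey}. Otherwise let $e_1,\dots,e_k$ be the support of $u^+$, with witnesses $C_i=\delta(U_i)$, where
$s\in U_1\subsetneq\dots\subsetneq U_k$. These cuts divide $V$ into \emph{blocks} $A_0,\dots,A_k$, with $C_i$ lying between $A_{i-1}$ and $A_i$.
Blocks other than $A_0$ and $A_k$ are \emph{inner}.
Contract the blocks. Since $e_i$ is the cheapest edge of $C_i$, the edges $e_1,\dots,e_k$ form the minimum spanning tree of the contracted graph.
Root this \emph{block tree} at $A_0$. Let $p_A$ be the cost of the parent edge of $A$, and let $p_{A_0}=0$.
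The first three steps below adapt the argument of \cite{Li}; the gain comes from the last one.

\step{The forest.}
Let $r_A=|A|-1-x(E[A])$. By the degree constraints, $x(\delta(A))$ equals $2+2r_A$ for inner blocks and $1+2r_A$ for $A_0$ and $A_k$. Hence $r_A\le1$.
The spanning tree polytope remains integral if we require at least $|A|-2$ edges inside each block $A$
(apply the matroid intersection theorem \cite{Edm} to the complements of the trees).
So there is a random spanning tree with marginals $x$ whose edges inside the blocks form a forest $F$ with $k_A\le2$ components in each block $A$.
We have $\EE[k_A]=1+r_A$. Let $\kappa(H)$ be the minimum cost of an edge set whose addition makes $(V,H)$ connected. Then
\begin{equation}\label{eq:forest}
\EE[c(F)+\kappa(F)]\le c(x).
\end{equation}
Let $A^0$ be the component of $F$ in $A$ that contains the end of the parent edge (or contains $s$, if $A=A_0$). If $k_A=2$, let $A^1$ be the other component.

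\step{The join.}
Fix $F$, and let $Q=\odd(F)\triangle\{s,t\}$. Every $C_i$ is a $Q$-cut. Regard $x_e$ and $u_e$ as the weights of two parallel edges.
For each block $A$, contract all earlier blocks to one vertex and all later blocks to another, and apply Lemma~\ref{lem:li},
with $U=A^1$ if $k_A=2$. The cuts $C_i$ adjacent to $A$ have weight $2$.
So the resulting local join contains exactly one edge of each of them, distributed according to $y/2$.
We can therefore sample the local joins from left to right so that consecutive ones agree on their common cut.
Their union is a $Q$-join $J$ with marginals at most $y/2$ and with exactly one edge in each $C_i$.
It meets each $\delta(A^1)$ with probability at least $\frac12$.

The multigraph $F+J$ contains an $s$-$t$-path, and this path uses all edges of $J$ between different blocks.
Say that $A$ is \emph{visited} if it contains an end of such an edge. Let $\pi_A$ be the probability of this event.
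Then $\pi_{A_k}=1$, and $\pi_A=\frac14y(\delta(A))$ for inner blocks. Thus
\begin{equation}\label{eq:visit}
2\pi_A=1+r_A+g_A,\qquad\text{where}\quad
g_A=\begin{cases}\frac12u(\delta(A))&\text{if $A$ is inner},\\ \frac12u(\delta(A))+\frac12&\text{if }A=A_k.\end{cases}
\end{equation}

\step{Reconnection.}
Order the components of $F$ block by block, with each block after its parent and $A^0$ before $A^1$.
Let $G_h$ consist of $F$ and all edges of cost less than $h$.
A component of $F$ is a \emph{leader} in a supergraph of $F$ if it is not connected to an earlier one.
Then $\kappa(F)$ is the integral over $h>0$ of the number of leaders in $G_h$ other than $A_0^0$. The same holds for $\kappa(F\cup J)$ and $G_h+J$.

For $A\ne A_0$, no edge of cost less than $p_A$ leaves the subtree of the block tree rooted at $A$. So $A^0$ is a leader in $G_h$ exactly for $h\le p_A$.
Let $q_A$ be the supremum of all $h\ge0$ for which $A^1$ is a leader in $G_h$. Then $\kappa(F)=\sum_Ap_A+\sum_{A:k_A=2}q_A$.

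If $h\le p_A$, each component of $F$ in $A$ is connected in $G_h$ to a leader that lies in $A$. So a visit to $A$ removes a leader in $A$.
If $p_A<h\le q_A$, an edge of $J$ in $\delta(A^1)$ connects $A^1$ to $A^0$ or to $s$, and so removes the leader $A^1$. For fixed $F$ we obtain
\begin{align*}
2\,\EE[\kappa(F\cup J)]&\le2\kappa(F)-2\sum_{A\ne A_0}\pi_Ap_A-\sum_{A:k_A=2}\max\{0,q_A-p_A\}\\
&\le\kappa(F)+\sum_{A\ne A_0}(k_A-2\pi_A)\,p_A .
\end{align*}
Since $\OPT\le c(F)+c(J)+2\kappa(F\cup J)$, we conclude from \eqref{eq:forest} and \eqref{eq:visit} that
\begin{equation}\label{eq:libound}
\OPT\le\tfrac32c(x)+\tfrac12c(u)-\sum_{A\ne A_0}g_Ap_A .
\end{equation}

\step{The surplus.}
Call $e_i$ \emph{pendant} if it is the parent edge of an inner block that is a leaf of the block tree. Let $N$ be the set of the remaining edges $e_i$.
If $e$ is the parent edge of $A$, then $g_A\ge\frac12u_e$. If $e\in N$, then $A=A_k$ or $A$ has a child, and so $g_A\ge\frac12(u_e+\zeta)$.
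Hence $\sum_Ag_Ap_A\ge\frac12c(u^+)+\frac\zeta2c(N)$. By \eqref{eq:libound}, it remains to show $c(u^+)\le2c(N)$.

Let $A_i$ be an inner leaf. The cheaper of $e_i$ and $e_{i+1}$ lies in only one of $C_i$ and $C_{i+1}$.
So it has an end in $A_i$ and is the parent edge of $A_i$. Suppose it is $e_i$; the other case is symmetric.
If $e_{i+1}$ is also pendant, its leaf must be $A_{i+1}$.
Continuing to the right, we find increasingly expensive edges $e_i,e_{i+1},\dots,e_j$ with $e_j\in N$, where $e_l$ is the parent edge of the leaf $A_l$ for $i\le l<j$.
For $i\le l\le j$, the edge $e_l\in C_l$ has no end in $A_i,\dots,A_{l-1}$ and thus lies in $C_i$.
Therefore $\sum_{l=i}^ju_{e_l}c(e_l)\le u(C_i)\,c(e_j)\le c(e_j)$.
Every edge of $N$ ends at most one maximal such sequence from each side, and $u\le1$. This proves $c(u^+)\le2c(N)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:narrow}]
Scale the costs so that $\LP=1$. Then $c(u)\ge\mu$. Let $m(\zeta)=\sum_{e:u_e<\zeta}u_ec(e)$.
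Lemma~\ref{lem:threshold} gives $\frac32-\OPT\ge\frac14\zeta\mu-\frac34m(\zeta)$ for all $\zeta\in(0,1]$.
Moreover, $\int_0^1m(\zeta)\zeta^{-2}\,\mathrm d\zeta\le\sum_{e:u_e>0}c(e)\le\MST\le1$.
Multiplying by $\zeta^{-2}$ and integrating over $[\mathrm e^{-4/\mu},1]$ yields
$(\frac32-\OPT)(\mathrm e^{4/\mu}-1)\ge1-\frac34$.
\end{proof}

\section{The structure of almost tight instances}\label{sec:beads}

In this section and the next, we fix a sequence of instances $(V,c,T)$ with
\begin{equation}\label{eq:tight}
\LPo=1\qquad\text{and}\qquad\OPT_T\ge\tfrac32-o(1).
\end{equation}
For Theorem~\ref{thm:join} we must show $\tau(T)\ge\frac12-o(1)$.
All $o(1)$ terms refer to this sequence. Constants are fixed before passing to the limit, and statements are meant for all sufficiently late instances.

Let $y$ be a 2-connected vector of cost $1$ with all degrees equal to $2$.
Split a vertex $v_0$ into $v_0$ and a copy $v_0'\notin T$ at distance zero. Divide the weight of its edges equally, and give the edge $\{v_0,v_0'\}$ weight $1$.
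This preserves $\OPT_T$, $\tau(T)$, and the properties of $y$. Now $y$ without the edge $\{v_0,v_0'\}$ lies in the spanning tree polytope.

The \emph{excess} of a set $\emptyset\neq K\subsetneq V$ is $\ex(K)=y(\delta(K))-2\ge0$, and we put $\ex(V)=0$.
Let $\Pscr_h$ be the partition of $V$ into the components formed by the edges of cost less than $h$.
Let $b$ be the largest cost in a minimum spanning tree.
For $0<h\le b$, put $n(h)=|\Pscr_h|$ and $\ex(h)=\sum_{K\in\Pscr_h}\ex(K)$; for $h>b$, both are zero.
Let $\hat c(e)\le c(e)$ be the largest $h\ge0$ for which $e$ joins different parts of $\Pscr_h$. Then
\[
1\ \ge\ \hat c(y)\ =\ \int_0^\infty\bigl(n(h)+\tfrac12\ex(h)\bigr)\,\mathrm dh\ =\ \MST+b+\tfrac12\int_0^\infty\ex(h)\,\mathrm dh .
\]
By \eqref{eq:wolsey} and \eqref{eq:tight}, $\MST\ge1-o(1)$. Consequently,
\begin{equation}\label{eq:small}
b=o(1),\qquad\int_0^\infty\ex(h)\,\mathrm dh=o(1),\qquad c(y)-\hat c(y)=o(1).
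\end{equation}
A \emph{grid} with ratio $R>1$ and offset $\omega\in[0,1)$ consists of the numbers $h_j=R^{j+\omega}$, $j\in\mathbb Z$.
For a uniformly random offset and a measurable function $f\ge0$,
\begin{equation}\label{eq:grid}
\EE\Bigl[\sum_jh_jf(h_j)\Bigr]=\frac1{\ln R}\int_0^\infty f(h)\,\mathrm dh .
\end{equation}

For $0<\alpha\le\frac15$, two parts $K,K'\in\Pscr_h$ form a \emph{heavy pair} if $y(K,K')\ge1-\alpha$.
A part with excess at most $\alpha$ belongs to at most two heavy pairs; if it belongs to two, we call it a \emph{bead}.
Let $d_\alpha(h)$ be the number of parts of $\Pscr_h$ that are not beads, and let $d_\alpha(h)=0$ for $h>b$. The goal of this section is the following.

\begin{lemma}\label{lem:beads}
For every constant $\alpha\in(0,\frac15]$ we have $\int_0^\infty d_\alpha(h)\,\mathrm dh=o(1)$.
\end{lemma}

\subsection{Two tools}

The first tool deletes edges from a maximum entropy spanning tree. Such trees were introduced to the TSP in \cite{AGM,OSS}.

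\begin{lemma}\label{lem:fractional}
Let $\beta\in(0,\frac12]$ be a constant, let $\Lscr\ni V$ be a laminar family, and let $\Zscr\subseteq\Lscr$.
For each $Z\in\Zscr$, let $K_Z$ be a child of $Z$. Let $W_Z$ be either $Z$ or the parent of $Z$; in the latter case, $W_Z$ must be the union of two children.
Suppose that $v_0,v_0'\notin W_Z$, that $K_Z$ and $W_Z$ have excess at most $\beta/8$, and that
\[
\beta\le y(K_Z,V\setminus W_Z)\le1-\beta .
\]
If all edges between $K_Z$ and $W_Z\setminus K_Z$ cost at least $\ell(Z)\ge 0$, then $\sum_{Z\in\Zscr}\ell(Z)=o(1)$.
\end{lemma}

\begin{proof}
Every point in the relative interior of the spanning tree polytope is the marginal vector of a distribution in which the probability of a tree
is proportional to a product of positive edge parameters \cite{AGM}. Such a distribution has two standard properties.
Any two edges are negatively correlated. Conditioned on the tree being connected on a set $W$, its edges inside and outside $E[W]$ are independent.
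Passing to a limit, we obtain a random tree $S$ with both properties whose marginals are $y$ without $\{v_0,v_0'\}$.

Consider $Z\in\Zscr$ and write $K=K_Z$, $W=W_Z$, and $a=y(K,V\setminus W)$.
Let $N_{\rm in}$ and $N_{\rm out}$ count the edges of $S$ from $K$ to $W\setminus K$ and to $V\setminus W$.
Since $y(E[W])=|W|-1-\frac12\ex(W)$, the tree is disconnected on $W$ with probability at most $\beta/16$.
By negative correlation and by Markov's inequality,
\begin{align*}
\Pr[N_{\rm out}=1]&\ge\EE[N_{\rm out}-N_{\rm out}(N_{\rm out}-1)]\ge a-a^2\ge\tfrac\beta2,\\
\Pr[N_{\rm in}\le1]&\ge1-\tfrac12(2+\ex(K)-a)\ge\tfrac{7\beta}{16}.
\end{align*}
Call $Z$ \emph{ready} if $S$ is connected on $W$ and $N_{\rm in}=N_{\rm out}=1$.
By conditional independence, this has probability at least $\frac{7\beta}{16}\cdot\frac{6\beta}{16}\ge\frac{\beta^2}8$.
In this case let $f_Z$ be the edge of $S$ between $K$ and $W\setminus K$.

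A ready set $Z'\neq Z$ \emph{blocks} a ready set $Z$ if $K_Z\subsetneq W_{Z'}\subseteq W_Z$ or $f_{Z'}\in\delta(K_Z)$.
Each set of $\Lscr$ equals $Z'$ or $W_{Z'}$ for at most three $Z'$.
In the first case, $W_{Z'}\in\{Z,W_Z\}$. In the second case, $f_{Z'}$ is one of two edges, and the smallest set of $\Lscr$ containing its ends is $Z'$ or $W_{Z'}$.
So at most $12$ sets block $Z$. Mark each ready set independently with probability $\frac1{13}$, and \emph{choose} the marked sets that no marked set blocks.
Each ready set is chosen with probability at least $\frac1{36}$.

Let $F$ arise from $S$ by deleting $f_Z$ for all chosen $Z$, and let $B_Z$ be the set of edges between $K_Z$ and $W_Z\setminus K_Z$.
Add one edge of each $B_Z$ to $F$. We claim that each chosen $W_Z$ then induces a connected graph, and use induction on $|W_Z|$.
As there is no blocking, every other chosen $W_{Z'}\subseteq W_Z$ lies in $K_Z$ or in $W_Z\setminus K_Z$.
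For the same reason, $f_{Z'}\notin E[W_Z]$ if $W_{Z'}\supsetneq W_Z$.
So $K_Z$ and $W_Z\setminus K_Z$ are connected by induction, and the edge from $B_Z$ joins them. It follows that the whole graph is connected.

For chosen $Z$ we have $|F\cap\delta(K_Z)|=N_{\rm out}=1$, which is the parity required in Lemma~\ref{lem:delete} if $|T\cap K_Z|$ is even.
If $|T\cap K_Z|$ is odd, we instead require $N_{\rm out}=0$ in the definition of ready. Since $\Pr[N_{\rm out}=0]\ge1-a\ge\beta$, all estimates remain valid.
Lemma~\ref{lem:delete} now gives $\OPT_T\le c(S)+\frac12-\beta\sum_{Z\text{ chosen}}c(f_Z)$.
Taking expectations, $\OPT_T\le\frac32-\frac{\beta^3}{288}\sum_{Z\in\Zscr}\ell(Z)$, and \eqref{eq:tight} finishes the proof.
\end{proof}

The second tool is a weak form of known bounds on spanning trees with many leaves (cf.\ \cite{KW}).

\begin{lemma}\label{lem:leaves}
A connected simple graph with $m\ge1$ vertices of degree at least $3$ has a spanning tree with at least $\max\{3,m/10\}$ leaves.
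\end{lemma}

\begin{proof}
Take a spanning tree with the maximum number $\lambda$ of leaves; clearly $\lambda\ge3$.
At most $2\lambda$ vertices have tree degree different from $2$, and their degrees sum to at most $4\lambda$.
So at most $10\lambda$ vertices are within tree distance $2$ of them.
Suppose another vertex $v$ had a non-tree edge $\{v,w\}$. Exchanging it for the second edge of the tree path from $v$ to $w$ would increase the number of leaves.
Hence $m\le10\lambda$.
\end{proof}

\subsection{A hierarchy that is almost binary}

Fix $\alpha$ and an integer constant $M\ge\max\{100,6/\alpha\}$. Set
\[
\eta=\frac1{M^2},\qquad\sigma=\frac3M,\qquad k_0=\frac{16M}\eta,\qquad\gamma=\frac{\eta^2}{800M^2}.
\]
We use a grid with ratio $1+\gamma$. For every offset, $\gamma\sum_jh_jn(h_j)\le(1+\gamma)\int n(h)\,\mathrm dh\le2$.
Since $d_\alpha\le n$, it follows from \eqref{eq:small}, \eqref{eq:grid}, and Markov's inequality that we can fix an offset with
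\begin{equation}\label{eq:offset}
\sum_jh_j\ex(h_j)=o(1)\qquad\text{and}\qquad\int_0^\infty d_\alpha(h)\,\mathrm dh\le\gamma\sum_jh_jd_\alpha(h_j)+o(1).
\end{equation}

The parts of all $\Pscr_{h_j}$ form a laminar family $\Lscr_0$. Its minimal sets are connected by edges of cost zero.
Every other set $W\in\Lscr_0$ is called a \emph{cluster}.
For a unique $j$, it is a part of $\Pscr_{h_{j+1}}$ and the union of $k(W)\ge2$ parts of $\Pscr_{h_j}$, its \emph{members}. Its \emph{level} is $\ell(W)=h_j$.
We have $\sum_W\ell(W)(k(W)-1)\le\MST\le1$.

An edge between different members of $W$ is \emph{cheap} if it costs at most $(1+2\gamma)\ell(W)$, and \emph{expensive} otherwise.
The cheap edges connect the members, and each expensive edge has $c(e)-\hat c(e)\ge\gamma\,\ell(W)$.
Let $D(W)$ be the sum of $\ex(W)$, the excesses of the members of $W$, and the weight of the expensive edges between them.
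By \eqref{eq:small} and \eqref{eq:offset},
\begin{equation}\label{eq:defect}
\sum_W\ell(W)D(W)=o(1)\qquad\text{and}\qquad\sum_{W\ni v_0}\ell(W)=o(1).
\end{equation}
Note that every set of $\Lscr_0$ containing $v_0'$ also contains $v_0$.

Within each cluster $W$ we form \emph{groups}, starting with the individual members.
As long as possible, merge two groups that are joined by cheap edges of weight at least $1-\eta$ and have at most $M$ members together.
The result of a merge is a \emph{binary set} of level $\ell(W)$.
Let $q(W)$ be the number of final groups, and let $\Lscr$ be the laminar family obtained by adding all binary sets to $\Lscr_0$.

A set is \emph{loose} if its excess is larger than $\sigma$.
The excess of a group is at most $2\eta M=2/M$ plus the total excess of its members.
So the members of a loose group have total excess more than $1/M$. This has two consequences.
At most $M^2D(W)$ loose groups ever occur in $W$, and the cuts of the loose final groups have total weight at most $4MD(W)$.

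\begin{lemma}\label{lem:binary}
$\sum_W\ell(W)(q(W)-1)\le177/M+o(1)$.
\end{lemma}

\begin{proof}
We first discard some clusters, then find many groups that can be made leaves, and finally delete the edges at some of these leaves.

\step{Discarding clusters.}
By \eqref{eq:defect}, there is a $\xi=o(1)$ such that the clusters with $D(W)>\xi k(W)$ contribute $o(1)$ to $\sum_W\ell(W)k(W)$. Discard them.
Let $\beta=\eta/(8M)$. Also discard every cluster with $k(W)\le k_0$ that contains $v_0$ or has a member $K$ with $\beta\le y(K,V\setminus W)\le1-\beta$.
By \eqref{eq:defect} and Lemma~\ref{lem:fractional}, applied to $\Lscr_0$ with $W_Z=Z$, these clusters also contribute $o(1)$.

\step{Regular leaves.}
Consider a remaining cluster $W$, and write $k=k(W)$ and $q=q(W)$. For the rest of the proof, ``group'' means final group.
An edge leaving a group is \emph{useful} for it if it is a cheap edge to a non-loose group of $W$.
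A group is \emph{regular} if it is not loose, its useful edges to any single group weigh less than $1-\eta$,
and the other edges leaving it weigh at most $\eta/4$ in total. An irregular group is of one of three kinds.
\begin{itemize}
\item It is loose, or more than $\eta/8$ of its weight is on expensive edges within $W$ and edges to loose groups.
There are $o(1)\cdot k$ such groups, and hence none if $k\le k_0$.
\item It sends weight more than $\eta/8$ to $V\setminus W$. If $k>k_0$, there are at most $8(2+\xi k)/\eta\le k/M+o(1)\cdot k$ such groups.
If $k\le k_0$, such a group has a member that sends more than $1-\beta$ to $V\setminus W$, so there are at most two.
\item It is not loose and has cheap weight at least $1-\eta$ to another non-loose group. This does not happen if $k\le M$.
Otherwise, one of the two has more than $M/2$ members. A non-loose group has at most two such neighbors, so there are at most $6k/M$ groups of this kind.
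\end{itemize}
Thus at most $8k/M$ groups are irregular if $k>M$, and at most two if $k\le M$.

Let $\Gamma$ be the connected simple graph on the groups in which two groups are adjacent if a cheap edge joins them.
A regular group has useful weight at least $2-\eta/4$, so its degree in $\Gamma$ is at least $3$.
Fix a spanning tree of $\Gamma$ with the maximum number of leaves, and let $\lambda(W)$ be the number of its regular leaves. We claim that
\begin{equation}\label{eq:qbound}
q-1\le M\lambda(W)+88k/M .
\end{equation}
For $k>M$, Lemma~\ref{lem:leaves} gives $\lambda(W)\ge\frac1{10}(q-8k/M)-8k/M$.
For $k\le M$ and $q\ge3$, it gives $\lambda(W)\ge1$.
The case $k\le M$ and $q=2$ does not occur: the two groups would be joined by weight at least $\frac12(4-y(\delta(W)))\ge1-o(1)$ and would have been merged.
The case $q=1$ is trivial. This proves \eqref{eq:qbound}.

\step{Selecting leaves.}
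Suppose $\lambda(W)>0$. Root the tree at a non-leaf, and order the groups so that each comes after its parent.
For a regular leaf $K$, list in this order the groups to which it has useful edges of positive weight.
Let $N(K)$ be the shortest final segment of this list that receives useful weight at least $\eta/4$ from $K$.
This weight is less than $1-3\eta/4$; in particular, the root is not in $N(K)$.
Pick $w(K)\in N(K)$ with probability proportional to the useful weight from $K$.

Mark each regular leaf with probability $\rho=\eta/50$, making all random choices independently.
\emph{Select} a marked leaf $K$ unless it sends weight more than $\eta/4$ to other marked leaves, or $w(K)$ is marked, or $w(K)=w(K')$ for another marked leaf $K'$.
The cuts of non-loose groups weigh at most $3$. So, given that $K$ is marked, these three events have probabilities at most $12\rho/\eta$, $\rho$, and $12\rho/\eta$.
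Their sum is at most $\frac12$. Hence we can fix an outcome with at least $\eta\lambda(W)/100$ selected leaves.

Move each selected $K$ to just before the original position of the first group of $N(K)$, breaking ties arbitrarily.
Let $B_K$ be the set of edges from $K$ to the groups that now precede it. Then
\begin{equation}\label{eq:later}
y(\delta(K)\setminus B_K)\le\bigl(1-\tfrac{3\eta}4\bigr)+\tfrac\eta4+\tfrac\eta4=1-\tfrac\eta4 .
\end{equation}
In particular, $B_K$ contains a cheap edge $f_K$.

\step{The tour.}
We build an edge set $F$, treating the clusters in order of decreasing size.
In a cluster without selected leaves, we connect the members by a tree of cheap edges.
In any other cluster, we take one cheap edge for each merge, and one cheap edge from each non-selected group other than the root to an earlier group.
This earlier group is its parent, with one exception: for a selected leaf $K$, the group $w(K)$ may use $K$ instead.
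We use this option if and only if it is needed to make $|F\cap\delta(K)|+|T\cap K|$ odd.
These decisions do not interfere, because the groups $w(K)$ are distinct and not selected, and no parent is a leaf.
Edges added later do not lie in $\delta(K)$. Finally, we connect each minimal set of $\Lscr_0$ at cost zero.

After adding one edge of each $B_K$, every group but the root is joined to an earlier one, so the graph is connected.
Lemma~\ref{lem:delete} and \eqref{eq:later} give
\[
\OPT_T\le(1+2\gamma)+\frac12-\frac{\eta^2}{400}\sum_W\ell(W)\lambda(W),
\]
where the sum is over the remaining clusters. By \eqref{eq:tight}, this sum is at most $1/M^2+o(1)$.
The lemma follows from \eqref{eq:qbound} and $\sum_W\ell(W)k(W)\le2$.
\end{proof}

\subsection{From binary sets to beads}

Call a binary set \emph{smooth} if it does not contain $v_0$ and neither it nor one of its two children is loose.
The weight between the children of a smooth set lies in $[1-\sigma,1+\sigma]$.
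By \eqref{eq:defect}, the levels of the binary sets that are not smooth sum to $o(1)$.

Let $Z$ be a smooth set whose parent $W$ in $\Lscr$ is also smooth.
Name the children of $Z$ so that $y(K,W\setminus Z)\le y(K',W\setminus Z)$.
We call $Z$ \emph{aligned} if $y(K,W\setminus Z)\le10\sigma$, and \emph{misaligned} otherwise. If $Z$ is misaligned, then
\[
y(K,V\setminus W)=y(\delta(K))-y(K,K')-y(K,W\setminus Z)
\]
lies between $1-\sigma-\frac{1+\sigma}2\ge8\sigma$ and $1-8\sigma$.
By Lemma~\ref{lem:fractional} with $\beta=8\sigma$, the levels of the misaligned sets sum to $o(1)$.
If $Z$ is aligned, then
\begin{equation}\label{eq:aligned}
y(K,W\setminus Z)\le10\sigma\qquad\text{and}\qquad y(K',V\setminus W)\le(2+\sigma)-(1-\sigma)-(1-11\sigma)=13\sigma .
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:beads}]
Let $h\le b$ be a grid point. Let $q_h$ be the sum of $q(W)-1$ over the clusters of level at least $h$.
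There are $n(h)-1-q_h$ binary sets of level at least $h$. Let $m_h$ count those that are misaligned or not smooth.

From each smooth set of level at least $h$ we start a \emph{descent}.
It maintains a pair of disjoint sets, initially the two children, and the set $B$ of edges between them.
While $y(B)\ge1-\alpha$ and some set $Z$ of the pair is not in $\Pscr_h$, we do the following.
If $Z$ is aligned, we replace it by the child that retains more of the weight of $B$. Otherwise the descent \emph{gets stuck} at $Z$.
Either all edges of $B$ stay inside the parent of $Z$, or all leave it. So, by \eqref{eq:aligned}, a replacement loses weight at most $13\sigma$.

Different descents have disjoint sets $B$, and each set $Z$ that we examine is a child of a smooth set and hence not loose.
So at most two descents examine $Z$.
A descent can get stuck only at a set counted by $m_h$ or at a cluster of level at least $h$ with $q(W)\ge2$. Thus at most $2m_h+2q_h$ descents get stuck.
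All descents together lose weight at most $26\sigma n(h)$. As $\sigma\le\alpha/2$, at most $52\sigma n(h)/\alpha$ of them end with $y(B)<1-\alpha$.
The others end in distinct heavy pairs of $\Pscr_h$. Hence there are at least $n(h)-1-f_h$ heavy pairs, where
\[
f_h=3m_h+3q_h+52\sigma n(h)/\alpha .
\]
A non-bead $K$ lies in at most one heavy pair if $\ex(K)\le\alpha$, and in at most $5\ex(K)/\alpha$ heavy pairs otherwise.
Counting incidences gives $d_\alpha(h)\le2+2f_h+5\ex(h)/\alpha$.

Now multiply by $\gamma h$ and sum over the grid points $h\le b$, noting that $\gamma\sum_{h_j\le\ell}h_j\le2\ell$ for all $\ell$.
By \eqref{eq:small}, \eqref{eq:offset}, and Lemma~\ref{lem:binary},
\[
\int_0^\infty d_\alpha(h)\,\mathrm dh\ \le\ \frac{12\cdot177}M+\frac{208\,\sigma}\alpha+o(1).
\]
Since $\sigma=3/M$ and $M$ can be arbitrarily large, the lemma follows.
\end{proof}

\section{A tree along the beads}\label{sec:tree}

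\begin{lemma}\label{lem:tree}
Let $\theta\in(0,\frac1{10}]$ be a constant. There is a random spanning tree $S$ with $\EE[c(S)]\le1+o(1)$ and the following property.
For every packing $z$ of cuts, which may depend on $S$,
\[
\EE\Bigl[\sum\bigl\{z_C:\ |S\cap C|=1,\ y(C)\le2+\theta^2\bigr\}\Bigr]\ \le\ 96\sqrt\theta+o(1).
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:beads}, we can let $\alpha\to0$ so slowly that still $\int d_\alpha=o(1)$.
Then let $R\to\infty$ so slowly that $R\cdot(\alpha+b+\int d_\alpha+\int\ex)=o(1)$. We use a new grid, with ratio $R$.
Let $E_j$ be the set of edges with $h_j\le\hat c(e)<h_{j+1}$. These edges join different parts of $\Pscr_{h_j}$ within one part of $\Pscr_{h_{j+1}}$.

\step{Bundles.}
For $h_j\le b$, consider the heavy pairs of $\Pscr_{h_j}$ that consist of two beads in the same part of $\Pscr_{h_{j+1}}$.
They form disjoint paths and circuits. Remove one pair from each circuit.
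The edges between the two beads of a remaining pair form a \emph{bundle}. Its weight lies in $[1-\alpha,1+\alpha]$, and $\hat c$ is constant on it.
A part of $\Pscr_{h_j}$ with two bundles is \emph{interior}.
Let $X_0$ contain, for all $j$, the edges of $E_j$ that lie in no bundle or leave a non-interior part of $\Pscr_{h_j}$.

A circuit of $m$ beads is left by weight at most $3\alpha m$. So there are at most $1+\frac32\alpha n(h_j)$ circuits.
A non-interior part is a non-bead, or forms a heavy pair with a non-bead, or lies in a heavy pair separated by $\Pscr_{h_{j+1}}$, or lies in a removed pair.
Hence both the number of non-interior parts and $y(X_0\cap E_j)$ are at most an absolute constant times
\[
a_j\ :=\ 1+d_\alpha(h_j)+\ex(h_j)+\alpha\,n(h_j)+n(h_{j+1})+\ex(h_{j+1}).
\]
By \eqref{eq:grid} and the choice of $R$, we can fix an offset with $\sum_{h_j\le b}h_{j+1}a_j=o(1)$; here the last two terms contribute $O(1/\ln R)$.

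The tree $S$ contains one edge of each bundle, its \emph{link}, drawn with probability proportional to $y$. The joint distribution is specified below.
Starting from spanning trees of cost zero in the minimal parts, we complete the links level by level so that $S$ induces a tree on every part of every $\Pscr_{h_j}$.
In $E_j$, this takes at most one additional edge, of cost less than $h_{j+1}$, per non-interior part.
Thus $\EE[c(S)]\le1/(1-\alpha)+o(1)=1+o(1)$.

\step{Coupling the links.}
Let $K$ be interior, with bundles $B$ and $B'$. A set $\emptyset\ne U\subsetneq K$ is \emph{thin} if $y(U,K\setminus U)\le1+\theta$.
Then $K\setminus U$ is also thin, and $y(U,V\setminus K)\ge1-\theta$. So there are no three disjoint thin sets.
Moreover, two thin sets cannot divide $K$ into four nonempty pieces, as the cuts of these pieces would have total weight at most $2+\alpha+4(1+\theta)<8$.
Suppose that thin sets exist, and let $K^1$ be a minimal one. By these two facts, every thin set or its complement contains $K^1$,
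and the thin sets containing $K^1$ form a chain. Let $K^2$ be the complement in $K$ of the largest one. Then every thin set separates $K^1$ from $K^2$.

Call $K$ \emph{traversed} if one of its two links ends in $K^1$ and the other in $K^2$, or if $K$ has no thin sets.
Let $p_i$ and $p_i'$ be the probabilities that the links of $B$ and $B'$ end in $K^i$.
Then $p_i+p_i'\ge(1-\theta-3\alpha)/(1+\alpha)\ge1-2\theta$.
This implies $p_2'\ge p_1-2\theta$, $p_1'\ge p_2-2\theta$, and $p_1+p_2\ge1-4\theta$.
So the two links can be coupled such that $K$ is traversed with probability at least $\min\{p_1,p_2'\}+\min\{p_2,p_1'\}\ge1-8\theta$.
The bundles are arranged in paths, so a Markov chain along each path realizes all these couplings at once.

\step{Two cheap edge sets.}
Let $K$ be interior and let $B$ be one of its bundles.
An \emph{increment} at $K$ is a set $B\cap\delta(U)$, where $U\subset K$ is thin and contains no end of the link of $B$.
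For fixed $K$ and $B$, the increments form at most two chains.
Call an increment \emph{small} if it weighs at most $2\theta^2$ and $K$ is traversed, or if it weighs at most $\sqrt\theta$ and $K$ is not traversed.
The union of the small increments for $K$ and $B$ has expected weight at most $4\theta^2+16\theta^{3/2}\le20\theta^{3/2}$.

Let $X$ be the union of $X_0$ and all small increments. Let $Y$ be the union of the bundles of the interior parts that are not traversed.
Each bundle has two sides, and the $\hat c$-values of the bundles sum to at most $1+o(1)$. Using \eqref{eq:small} to pass from $\hat c$ to $c$, we get
\begin{equation}\label{eq:XY}
\EE\Bigl[\sum_{e\in X}c(e)y_e\Bigr]\le40\,\theta^{3/2}+o(1)\qquad\text{and}\qquad\EE\Bigl[\sum_{e\in Y}c(e)y_e\Bigr]\le16\,\theta+o(1).
\end{equation}

\step{Cuts with one tree edge.}
Let $C=\delta(U)$ satisfy $S\cap C=\{e\}$, $y(C)\le2+\theta^2$, and $z_C>0$. We claim that
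\begin{equation}\label{eq:cover}
y(C\cap X)\ge\theta/2\qquad\text{or}\qquad y(C\cap Y)\ge\sqrt\theta .
\end{equation}
Since $c(e)\ge z_C>0$, we have $e\in E_i$ for some $i$. For $j>i$, let $K_j$ be the part of $\Pscr_{h_j}$ containing both ends of $e$.
As $S$ is connected on every part, these are the only parts that $U$ splits.
A bundle between two unsplit parts meets $C$ only if its link is $e$. Hence
\begin{equation}\label{eq:start}
y\bigl((C\cap E[K_{i+1}])\setminus X_0\bigr)\le1+\alpha .
\end{equation}
Since $y(C)\ge2$, there is a first index $m>i$ with $y(C\cap E[K_m])>1+\theta$.

Let $i<j<m$, so that $y(U\cap K_j,K_j\setminus U)\le1+\theta$.
The set $(C\cap E_j)\setminus X_0$ is empty unless $K_j$ is interior. If $K_j$ is interior, it is the union of two increments at $K_j$, because the links at $K_j$ are not in $C$.
Suppose that $K_j$ is traversed. Then one of its links lies inside $U$ and the other inside $V\setminus U$.
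So $K_j$ and $U$ divide $V$ into four nonempty sets. Summing the weights of their cuts gives
\[
8\le2y(\delta(K_j))+2y(C)-2y(C\cap\delta(K_j)).
\]
Thus $y(C\cap\delta(K_j))\le\alpha+\theta^2\le2\theta^2$, and both increments are small.
If $K_j$ is not traversed and one of the increments is not small, the second alternative of \eqref{eq:cover} holds.
If this happens for no $j$, then $C\cap E_j\subseteq X$ for all $i<j<m$, and \eqref{eq:start} gives $y(C\cap X)\ge\theta-\alpha\ge\theta/2$. This proves \eqref{eq:cover}.

Since $z$ is a packing, \eqref{eq:cover} bounds the sum in the lemma by $\frac2\theta\sum_{e\in X}c(e)y_e+\frac1{\sqrt\theta}\sum_{e\in Y}c(e)y_e$.
Now apply \eqref{eq:XY}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:join}]
Take the tree $S$ from Lemma~\ref{lem:tree}, and let $z$ be a maximum packing of $(\odd(S)\triangle T)$-cuts.
Write $|z|=\sum_Cz_C$. Since $\OPT_T\le c(S)+|z|$, we have $\EE|z|\ge\frac12-o(1)$ by \eqref{eq:tight}.
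The packing constraints, summed with the coefficients $y_e$ and over the edges of $S$, give
\[
\EE\Bigl[\sum_Cz_C\,(y(C)-2)\Bigr]\le o(1)\qquad\text{and}\qquad\EE\Bigl[\sum_Cz_C\,(|S\cap C|-2)\Bigr]\le o(1).
\]
By the first inequality, the cuts of weight more than $2+\theta^2$ contribute $o(1)$ to $\EE|z|$.
By Lemma~\ref{lem:tree}, the cuts with one edge of $S$ therefore contribute at most $96\sqrt\theta+o(1)$.
By the second inequality, the same bound holds for the cuts with at least three edges of $S$.
An $(\odd(S)\triangle T)$-cut with exactly two edges of $S$ is a $T$-cut. Hence $\tau(T)\ge\frac12-192\sqrt\theta-o(1)$.
As $\theta$ can be arbitrarily small, every sequence with \eqref{eq:tight} satisfies $\tau(T)\ge\frac12-o(1)$.
\end{proof}

It remains to combine the two theorems.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider a sequence of instances with $\LP=1$ and $\OPT\ge\frac32-o(1)$.
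Theorem~\ref{thm:narrow} gives $\LPo\le1+o(1)$.
From \eqref{eq:wolsey} and $\MST\le\min\{\LP,\LPo\}$ we then get $\LPo\to1$ and $\MST\to1$.
Theorem~\ref{thm:join} with $T=\{s,t\}$ yields $c(s,t)\ge\frac12-o(1)$, and \eqref{eq:wolsey} yields $c(s,t)\le\frac12+o(1)$.
So, for every $\mu>0$, all three inequalities eventually hold.
\end{proof}

For $T=\emptyset$, Theorem~\ref{thm:join} states that the integrality ratio for closed tours is less than $\frac32$, as first proved in \cite{KKO}.
We have not computed the constants $\epsilon$ in Theorems~\ref{thm:main} and~\ref{thm:join}; those that the proofs would give are very small.
We do not determine the exact ratio for $c(s,t)/\LP<\frac12$. At distance zero, this is the question for closed tours, where the conjectured answer is $\frac43$.
Finally, Section~\ref{sec:narrow} needs the narrow cuts to form a chain.
So our results do not decide whether the standard relaxation for general $T$-tours (see \cite{Tra}) has integrality ratio $\frac32$.

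\end{document}
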